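\documentclass[11pt]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}

\title[Degrees of Unirational Parametrizations]{Degrees of Unirational Parametrizations of del Pezzo Surfaces of Degree One}
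\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a positive proportion of the del Pezzo surfaces $X$ of degree one over $\QQ$, we show that every dominant rational map $\PP^2 \dashrightarrow X$ has degree divisible by $360$. The same holds for the generic surface in characteristic zero, and there are examples over every number field. The bounds of Manin and those coming from the torsion order give at most $60$. We also show that $360$ is exactly the bound imposed by rational equivalence of zero-cycles.
\end{abstract}

\maketitle

\section{Introduction}

If $X$ is a del Pezzo surface over a field $k$, which integers can be the degree of a dominant rational map $\PP^2_k \dashrightarrow X$? Manin found a cohomological restriction on these integers. In this paper we show that his restriction is not the only one for del Pezzo surfaces of degree one, and we determine the sharp restriction that comes from zero-cycles.

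By Theorem 29.2 of \cite{Ma86}, the degree of such a map is divisible by the exponent of $H^1(K,\Pic \overline{X})$ for every finite extension $K/k$. When $K_X^2 \geq 2$ and $X$ has a sufficiently general $k$-point, Manin also constructed a parametrization (Theorem 29.4 of \cite{Ma86}; see \cite{STVA14} for degree $2$). The table compares the strongest form of his lower bound with the degree of his parametrization.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
\textbf{Degree of} $X$ & $\geq 5$ & $4$ & $3$ & $2$ & $1$ \\
\hline
\textbf{Cohomological bound} & $1$ & $2$ & $6$ & $12$ & $60$ \\
\hline
\textbf{Manin's parametrization} & $1$ & $2$ & $6$ & $24$ & none \\
\hline
\end{tabular}
\end{center}

The last column is poorly understood. Every del Pezzo surface of degree one has a rational point, but it is not known whether every such surface is unirational. J.~Koll\'ar and M.~Mella \cite{KM17} proved unirationality for those carrying a conic bundle. On the side of lower bounds, Manin's argument is subsumed by the torsion order of A.~Chatzistamatiou and M.~Levine \cite{CL17} and of B.~Kahn \cite{Ka17}. The torsion order of a del Pezzo surface of degree one divides $60$ (see Remark \ref{rem:sixty}), and we know of no earlier bound beyond $60$.

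In characteristic zero, the del Pezzo surfaces of degree one are the smooth surfaces
\begin{equation*}
X_{A,B}: \quad y^2 = x^3 + A(u,v)\,x + B(u,v)
\end{equation*}
in $\PP(1,1,2,3)$, where $A$ and $B$ are binary forms of degrees $4$ and $6$. Let $U \subset \mathbb{A}^{12}$ be the open set of pairs $(A,B)$ for which $X_{A,B}$ is smooth. The \textit{generic surface} over $k$ is the surface $X_{A,B}$ over the function field $k(U)$. If $A$ and $B$ have integer coefficients $a_i$ and $b_j$, the \textit{height} of $(A,B)$ is the maximum of the numbers $|a_i|^{1/4}$ and $|b_j|^{1/6}$.

\begin{thm}
\label{thm:main}
In each of the following cases, every dominant rational map $\PP^2 \dashrightarrow X_{A,B}$ defined over the ground field of $X_{A,B}$ has degree divisible by $360$.
\begin{itemize}
\item[(i)] $X_{A,B}$ is the generic surface over a field of characteristic zero.
\item[(ii)] $k$ is any number field, and $(A,B)$ lies in a certain Zariski dense subset of $U(k)$.
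\item[(iii)] $k = \QQ$, and $(A,B)$ lies in a certain set of integral pairs of positive lower density with respect to the height.
\end{itemize}
\end{thm}

The sets in (ii) and (iii) are defined by requiring maximal Galois action on the exceptional curves, together with an open condition at each of two places.

To say in what sense $360$ is sharp, let $\eta$ be the generic point of $X$, viewed as a $k(X)$-point. Call a finite extension $L/k(X)$ \textit{trivializing} if the class of $\eta$ in $\CH_0(X_L)$ comes from $\CH_0(X)$. A unirational parametrization gives a trivializing extension of the same degree (Lemma \ref{lem:param}). Let $\iota(X)$ be the greatest common divisor of the degrees of all trivializing extensions.

\begin{thm}
\label{thm:sharp}
Let $X$ be a del Pezzo surface of degree one over a field of characteristic zero.
\begin{itemize}
\item[(i)] The integer $\iota(X)$ divides $360$.
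\item[(ii)] If $X$ is one of the surfaces in Theorem \ref{thm:main}, then $\iota(X) = 360$, and there is a trivializing extension of degree exactly $360$.
\end{itemize}
\end{thm}

\begin{remark}
We do not decide whether the surfaces in Theorem \ref{thm:main} are unirational, and we do not claim that the extension in Theorem \ref{thm:sharp}(ii) is a rational function field. The theorems show that any construction that parametrizes all del Pezzo surfaces of degree one, even just those over $\QQ$, must produce maps of degree at least $360$.
\end{remark}

\begin{remark}
The number $360$ appears as the least common multiple of $5$, $8$ and $9$. For each of these values of $d$, we twist the elliptic fibration of $X$ by translations, over an extension of $k$, into an anticanonical pencil on a del Pezzo surface of degree $d$. We then show that the generic member of the pencil has index $d$ over a field where it must carry a line bundle whose degree is that of the parametrization. The periods of these three curves are only $5$, $4$ and $3$, which accounts for Manin's $60$.
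\end{remark}

Section 2 collects facts about the elliptic fibration of $X$, the Brauer group, and zero-cycles. Section 3 relates trivializing extensions to line bundles on genus one curves. In Section 4 we construct the twists and prove a divisibility criterion. Section 5 produces surfaces that satisfy the criterion and proves Theorem \ref{thm:main}. Section 6 proves Theorem \ref{thm:sharp}.

\section{Preliminaries}

All fields have characteristic zero. For a field $k$ we write $\Gamma_k = \Gal(\bar{k}/k)$, and a bar over a variety denotes base change to the algebraic closure of its ground field. For an extension $M/k$ we fix an inclusion $\bar{k} \subseteq \overline{M}$. The letter $X$ denotes a del Pezzo surface of degree one over $k$.

\subsection{The elliptic fibration}

We refer to \cite{SS19} for the facts in this subsection. The pencil $|-K_X|$ has a single base point $O \in X(k)$. Blowing it up gives a relatively minimal elliptic fibration
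\begin{equation*}
\pi: \cE \to \PP^1
\end{equation*}
with fiber class $-K_{\cE}$, whose zero section is the exceptional curve. Since $-K_X$ is ample and $K_X^2 = 1$, all geometric fibers are integral. Conversely, suppose that an elliptic fibration over $\PP^1$ has a section, has geometrically integral fibers, and has a smooth, geometrically rational total space. Then contracting the section gives a del Pezzo surface of degree one.

Let $E$ be the generic fiber of $\pi$, an elliptic curve over $k(t)$. The group $E(\bar{k}(t))$ is free of rank $8$, and it does not grow when $\bar{k}$ is enlarged. It acts on $\overline{\cE}$ by automorphisms, which we call \textit{translations}. The sections disjoint from the zero section are the $240$ exceptional curves of $\overline{X}$.

The isometries of $\Pic \overline{X}$ that fix $K_X$ form the Weyl group $W(\mathsf{E}_8)$.

\begin{definition}
The surface $X$ is \textbf{maximal} if $\Gamma_k \to W(\mathsf{E}_8)$ is surjective.
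\end{definition}

\noindent The generic surface over any field $k$ is maximal. Indeed, by a theorem of T.~Shioda (Chapter 9 of \cite{SS19}), this already holds for its specialization
\begin{equation*}
y^2 = x^3 + \Big(\sum_{i=0}^3 p_it^i\Big)x + \sum_{i=0}^3 q_it^i + t^5
\end{equation*}
over $k(p_0,\dots,p_3,q_0,\dots,q_3)$.

\begin{lem}
\label{lem:isometry}
Suppose $X$ is maximal. Every isometry $w$ of $\Pic \overline{\cE}$ fixing $K_{\cE}$ is induced by $\tau\sigma$ for some translation $\tau$ and some $\sigma \in \Gamma_k$.
\end{lem}

\begin{proof}
Let $e_0$ be the class of the zero section, and let $e = w(e_0)$. Then $e^2 = e \cdot K_{\cE} = -1$, so $e$ is effective by Riemann--Roch. The fibers are integral, so $e$ is the sum of a section and $m$ fibers. Since $e^2 = -1+2m$, we have $m=0$. Let $\tau$ be the translation taking $e_0$ to $e$. Then $\tau^{-1}w$ fixes $e_0$ and acts on $e_0^{\perp} = \Pic \overline{X}$ as an element of $W(\mathsf{E}_8)$.
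\end{proof}

\subsection{The Brauer group}

Our general reference is \cite{CTS21}. If $V$ is a smooth, projective, geometrically integral variety over a field $K$, there is an exact sequence
\begin{equation}
\label{eq:pic}
0 \to \Pic V \to (\Pic \overline{V})^{\Gamma_K} \xrightarrow{\ \partial\ } \Br K.
\end{equation}
The map $\partial$ is compatible with pullback and with extension of $K$. On a Severi--Brauer variety it sends the hyperplane class to the Brauer class of the variety. We will use the following theorem of S.~A.~Amitsur \cite{Am55}.

\begin{thm}
\label{thm:amitsur}
Let $\delta \in \Br K$, and let $K'$ be the function field of a Severi--Brauer variety of class $\delta$. Then $K$ is algebraically closed in $K'$, and the kernel of $\Br K \to \Br K'$ is generated by $\delta$.
\end{thm}

\subsection{Zero-cycles}

Evaluation at closed points, followed by corestriction, defines a pairing
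\begin{equation*}
\Br V \times \CH_0(V) \to \Br K, \qquad (\beta,z) \mapsto \beta(z),
\end{equation*}
which commutes with extension of $K$. The value of $\beta$ at the generic point of $V$ is the image of $\beta$ in $\Br K(V)$.

\begin{lem}
\label{lem:param}
A dominant rational map $\PP^2_k \dashrightarrow X$ makes $k(\PP^2)$ a trivializing extension of $k(X)$.
\end{lem}

\begin{proof}
Resolve the map to a morphism $\varphi: S \to X$, where $S$ is smooth, projective and $k$-rational. Choose $s \in S(k)$ and put $L = k(S)$. By birational invariance, the degree map $\CH_0(S_L) \to \ZZ$ is an isomorphism. Hence the generic point of $S$ is rationally equivalent to $s$ over $L$. Pushing forward gives $\eta = \varphi(s)$ in $\CH_0(X_L)$.
\end{proof}

\section{Genus One Curves}

In this section we turn a trivializing extension of degree $n$ into a line bundle of degree $n$ on a torsor under $E$. Let $K/k$ be a field extension.

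\begin{definition}
A \textbf{twist} of $E$ over $K$ is a smooth projective genus one curve $C$ over $K(t)$ that has a point over $\overline{K}(t)$, together with an isomorphism of its Jacobian with $E_{K(t)}$.
\end{definition}

\noindent Let $C$ be a twist, and put $F = K(t)$. For every $F$-scheme $T$ there is an exact sequence
\begin{equation}
\label{eq:leray}
\Pic(C \times_F T) \to \mathbf{Pic}_{C/F}(T) \to H^2(T,\Gm),
\end{equation}
which is functorial in $T$. The second map vanishes if $C$ has an $F$-point. We define $\beta_C \in \Br(E_F)$ to be the image of the inclusion $E_F \to \mathbf{Pic}_{C/F}$. This class depends only on the isomorphism class of the twist, and its formation commutes with extension of $K$. It vanishes at the origin of $E_F$, and it is killed by a finite extension of $K$.

The next lemma is a case of the comparison between Tate--Shafarevich groups and Brauer groups in \cite{Gr68}. We include a direct proof.

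\begin{lem}
\label{lem:unramified}
The class $\beta_C$ lies in $\Br(X_K)$.
\end{lem}

\begin{proof}
By purity and birational invariance, it suffices to show that $\beta_C$ has no residue along the fiber $\cE_c$ over a closed point $c \in \PP^1_K$. This residue is killed by a finite extension of $K$. Since $\cE_c$ is geometrically integral, the residue comes from a character $\chi \in H^1(K(c),\QQ/\ZZ)$.

By Faddeev's exact sequence there is a class $\alpha \in \Br F$ with residue $\chi$ at $c$. Then $\beta_C - \pi^*\alpha$ has no residues in a neighborhood of $\cE_c$, so it extends to such a neighborhood. Its restriction to the zero section is $-\alpha$. Hence $\alpha$ is unramified at $c$, and $\chi = 0$.
\end{proof}

The following computation expresses the exchange of rank and degree under the twisted Fourier--Mukai transform; compare A.~C\u{a}ld\u{a}raru \cite{Ca02}. M.~Ciperiani and D.~Krashen \cite{CK12} used this exchange to study indices of Brauer classes on genus one curves.

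\begin{lem}
\label{lem:degree}
Let $L/K(X)$ be an extension of degree $n$ that kills $\beta_C$. Then $C$ has a line bundle of degree $n$.
\end{lem}

\begin{proof}
Let $\psi: Z \to E_F$ be the normalization of $E_F$ in $L$. Then $Z$ is a smooth projective curve over $F$, possibly geometrically disconnected. Since $\Br Z$ injects into $\Br L$, we have $\psi^*\beta_C = 0$. By \eqref{eq:leray}, the point $\psi \in \mathbf{Pic}_{C/F}(Z)$ is represented by a line bundle $\cL$ on $C \times_F Z$.

Let $p$ and $q$ be the projections to $C$ and $Z$, and let $\mathcal{N} = \det Rp_*\cL$. By Grothendieck--Riemann--Roch,
\begin{equation*}
\deg \mathcal{N} = \tfrac{1}{2}\,\cL^2 - \tfrac{1}{2}\,\cL \cdot q^*K_Z = \tfrac{1}{2}\,\cL^2,
\end{equation*}
because $\cL$ has degree zero on the fibers of $q$.

We compute $\cL^2$ over $\overline{F}$, where we may identify $C$ with $E$. Up to a pullback from $Z$, which does not affect $\cL^2$, the bundle $\cL$ has divisor $G_\psi - G_0$. Here $G_\psi$ and $G_0$ are the graphs of $\psi$ and of the zero map. Both graphs have self-intersection zero, since the tangent bundle of $E$ is trivial, and $G_\psi \cdot G_0 = n$. Therefore $\cL^2 = -2n$, and $\mathcal{N}^{-1}$ has degree $n$.
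\end{proof}

\begin{prop}
\label{prop:bundle}
Let $L/k(X)$ be an extension of degree $n$, and let $z \in \CH_0(X)$ satisfy $\eta = z$ in $\CH_0(X_L)$. Let $C$ be a twist over $K$ with $\beta_C(z) = 0$ in $\Br K$. Then $C$ has a line bundle of degree $n$.
\end{prop}

\begin{proof}
Write $L \otimes_{k(X)} K(X)$ as a product of fields $L_i$. Over each $L_i$ we have $\beta_C(\eta) = \beta_C(z) = 0$, so $L_i$ kills $\beta_C$. Lemma \ref{lem:degree} gives a line bundle of degree $[L_i:K(X)]$ on $C$. These degrees add up to $n$.
\end{proof}

\section{Twists of the Elliptic Fibration}

We now look for twists that have few line bundles. They will come from anticanonical pencils on del Pezzo surfaces of large degree.

\begin{definition}
Let $d \in \{5,6,8,9\}$. A \textbf{$d$-model} of $X$ over an extension $K/k$ consists of the following data:
\begin{itemize}
\item[(i)] a del Pezzo surface $Y$ of degree $d$ over $K$, with $\overline{Y} \cong \PP^1 \times \PP^1$ if $d = 8$;
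\item[(ii)] a rational map $Y \dashrightarrow \PP^1_K$ given by an anticanonical pencil whose base scheme is finite and reduced;
\item[(iii)] an isomorphism between $E_{K(t)}$ and the Jacobian of the generic member $C$ of the pencil.
\end{itemize}
An isomorphism of models is an isomorphism of surfaces that respects (ii) and (iii).
\end{definition}

\noindent We denote a model by its surface $Y$. Let $\cC \to Y$ be the blow-up of the base scheme. Then $\cC \to \PP^1_K$ is a genus one fibration with generic fiber $C$. Its fiber class is $-K_{\cC}$, so it is relatively minimal. The $d$ exceptional curves of $\overline{\cC} \to \overline{Y}$ are disjoint sections. In particular, $C$ is a twist of $E$.

Consider the sets $\Sigma$ of $d$ disjoint sections of $\overline{\cE}$ whose contraction is a surface as in (i). Let $T_d$ be the set of all such $\Sigma$ modulo translations. It is nonempty, because $\overline{X}$ is a blow-up of $\PP^2$ in eight points. It is finite, because after a translation $\Sigma$ consists of the zero section and $d-1$ of the $240$ exceptional curves. The group $\Gamma_k$ acts on $T_d$.

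\begin{lem}
\label{lem:models}
The isomorphism classes of $d$-models over $K$ are in bijection with the fixed points of $\Gamma_K$ in $T_d$. The bijection is compatible with extension of $K$.
\end{lem}

\begin{proof}
A translation that preserves a finite nonempty set of sections has finite order, and is therefore trivial. Suppose the class of $\Sigma$ is fixed by $\Gamma_K$. For each $\sigma \in \Gamma_K$ there is then a unique translation $\tau_\sigma$ such that $\tau_\sigma\sigma$ preserves $\Sigma$. By uniqueness, $(\tau_\sigma)$ is a continuous cocycle.

The twisted action $\sigma \mapsto \tau_\sigma\sigma$ on $\cE_{\overline{K}}$ is compatible with $\pi$ and passes to the contraction of $\Sigma$. Galois descent gives a del Pezzo surface $Y$ over $K$ with an anticanonical pencil. Translations act trivially on the Jacobian of the generic fiber, so we obtain a $d$-model.

Conversely, let $Y$ be a $d$-model over $K$. By uniqueness of relatively minimal models, the choice of a section gives an isomorphism $\overline{\cC} \cong \cE_{\overline{K}}$ over $\PP^1$ that respects (iii). It is unique up to translation, and it takes the exceptional curves to a set $\Sigma$. Under this isomorphism, each $\sigma \in \Gamma_K$ acts as the usual $\sigma$ followed by a translation, and this action preserves $\Sigma$. Hence the class of $\Sigma$ is fixed, the translation is $\tau_\sigma$, and the two constructions are inverse to each other.
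\end{proof}

For a $d$-model $Y$ with $d \in \{5,8,9\}$, define $H_Y \in \Pic \overline{Y}$ by the following table.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$d$ & $\overline{Y}$ & $H_Y$ \\
\hline
$5$ & quintic del Pezzo surface & $-K_Y$ \\
\hline
$8$ & $\PP^1 \times \PP^1$ & $-K_Y/2$ \\
\hline
$9$ & $\PP^2$ & $-K_Y/3$ \\
\hline
\end{tabular}
\end{center}
The class $H_Y$ is primitive and Galois invariant. We put $\gamma(Y) = \partial H_Y \in \Br K$.

\begin{lem}
\label{lem:universal}
Suppose $X$ is maximal, and let $d \in \{5,8,9\}$. There are a finite extension $K/k$ and a $d$-model $Y$ over $K$ with the following properties.
\begin{itemize}
\item[(i)] Every $d$-model over an extension $M/k$ is the base change of $Y$ along some $k$-embedding $K \to M$.
\item[(ii)] The group $\Gamma_K$ permutes the $d$ base points transitively.
\item[(iii)] $(\Pic \overline{Y})^{\Gamma_K} = \ZZ H_Y$.
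\end{itemize}
\end{lem}

\begin{proof}
Let $\Sigma$ and $\Sigma'$ represent elements of $T_d$. Their contractions are isomorphic surfaces over $\bar{k}$. An isomorphism between them and a bijection $\Sigma \to \Sigma'$ together determine an isometry $w$ of $\Pic \overline{\cE}$ that fixes $K_{\cE}$ and takes $\Sigma$ to $\Sigma'$. By Lemma \ref{lem:isometry}, $w$ is induced by some $\tau\sigma$. A section is determined by its class, so $\Gamma_k$ acts transitively on $T_d$. Let $K$ be the fixed field of the stabilizer of the class of $\Sigma$, and let $Y$ be the corresponding model. Then (i) follows from Lemma \ref{lem:models}.

Now take $\Sigma' = \Sigma$, with any automorphism of $\overline{Y}$ and any permutation of $\Sigma$. The resulting $\tau\sigma$ preserves $\Sigma$, so $\sigma \in \Gamma_K$ and $\tau = \tau_\sigma$. Thus $w$ is the action of an element of $\Gamma_K$ on $\Pic \overline{\cC}$. This proves (ii). It also proves (iii), since the classes fixed by $\Aut(\overline{Y})$ are the multiples of $H_Y$ in all three cases.
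\end{proof}

To apply Proposition \ref{prop:bundle} we have to kill the constant $\beta_C(z)$ without killing $\gamma(Y)$. We have no control over the zero-cycle $z$. What saves the argument is that $\beta_C(z)$ depends only on the twist $C$, whereas $\gamma(Y)$ depends on the surface in which $C$ moves.

\begin{definition}
Let $d \in \{8,9\}$. The surface $X$ is \textbf{$d$-linked} over an extension $M/k$ if there are two $d$-models $Y_1$ and $Y_2$ over $M$ that have isomorphic twists and satisfy $\gamma(Y_1) \neq \gamma(Y_2)$.
\end{definition}

\begin{thm}
\label{thm:criterion}
Suppose $X$ is maximal, and let $n$ be the degree of a trivializing extension of $k(X)$.
\begin{itemize}
\item[(i)] The integer $n$ is divisible by $5$.
\item[(ii)] If $d \in \{8,9\}$ and $X$ is $d$-linked over some extension of $k$, then $n$ is divisible by $d$.
\end{itemize}
\end{thm}

\begin{proof}
Choose $z \in \CH_0(X)$ that becomes equal to $\eta$ over the trivializing extension. Let $d=5$ in case (i). Take $K$ and $Y$ as in Lemma \ref{lem:universal}, let $C$ be the twist of $Y$, and put $\delta = \beta_C(z) \in \Br K$.

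In case (ii), we claim that $\gamma(Y)$ is not a multiple of $\delta$. Suppose $\gamma(Y) = r\delta$. Let $Y_1$ and $Y_2$ be linked models over $M$, with twists $C_1 \cong C_2$. Each $Y_i$ is the base change of $Y$ along a $k$-embedding $K \to M$. Since $z$ is defined over $k$, we obtain
\begin{equation*}
\gamma(Y_1) = r\beta_{C_1}(z) = r\beta_{C_2}(z) = \gamma(Y_2)
\end{equation*}
in $\Br M$. This contradiction proves the claim.

Let $K'/K$ be the extension attached to $\delta$ in Theorem \ref{thm:amitsur}. The map $\Gamma_{K'} \to \Gamma_K$ is surjective, so (ii) and (iii) of Lemma \ref{lem:universal} remain true over $K'$. We assert that
\begin{equation*}
\Pic(Y_{K'}) = \ZZ K_Y.
\end{equation*}
For $d=5$ this holds because $H_Y = -K_Y$. For $d = 8$ or $9$, the claim shows that $\gamma(Y)$ stays nonzero over $K'$. Its order is then exactly $2$ or $3$ respectively, and the assertion follows from \eqref{eq:pic}.

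Consequently, $\Pic(\cC_{K'})$ is generated by the pullback of $-K_Y$ and the sum of the $d$ exceptional curves. Both have degree $d$ on a fiber. Every line bundle on the generic fiber extends to $\cC_{K'}$, and so has degree divisible by $d$. On the other hand, $\delta$ vanishes over $K'$. By Proposition \ref{prop:bundle}, the generic fiber has a line bundle of degree $n$.
\end{proof}

\section{Linked Surfaces}

We obtain linked surfaces from del Pezzo surfaces of degree $6$ with two different contractions. The two examples below are classical Sarkisov links; see \cite{Is96}.

\begin{example}[$d=9$]
\label{ex:nine}
Suppose there is a central division algebra of degree $3$ over $M$, and let $Y_1$ be its Severi--Brauer surface. Then $\gamma(Y_1) = \partial H$ is nonzero, where $H$ is the class of a line. A maximal subfield gives a closed point of degree $3$ on $Y_1$. Its three geometric points are not collinear, since no line is defined over $M$.

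Blowing up this point gives a sextic del Pezzo surface $V$, with geometric exceptional curves $e_1,e_2,e_3$. Contracting the three lines that join the points gives a morphism $V \to Y_2$ over $M$. Here $\overline{Y_2} \cong \PP^2$, and $H_{Y_2}$ pulls back to $2H - e_1 - e_2 - e_3$. The divisor $e_1+e_2+e_3$ is defined over $M$, so
\begin{equation*}
\gamma(Y_2) = 2\gamma(Y_1) \neq \gamma(Y_1).
\end{equation*}
\end{example}

\begin{example}[$d=8$]
\label{ex:eight}
Suppose there is a conic $Q$ over $M$ with no rational point, and let $Y_1 = Q \times \PP^1$. Let $l_1$ and $l_2$ be the geometric fiber classes of the projections to $Q$ and $\PP^1$. Then $\partial l_1 = [Q]$ and $\partial l_2 = 0$, so $\gamma(Y_1) = [Q] \neq 0$.

Choose a closed point of degree $2$ on $Y_1$ whose images in both factors have degree $2$. Blowing it up gives a sextic del Pezzo surface $V$, with geometric exceptional curves $e_1,e_2$. Contracting the curves of classes $l_1 - e_1$ and $l_1 - e_2$ gives a morphism $V \to Y_2$ over $M$, with $\overline{Y_2} \cong \PP^1 \times \PP^1$. The rulings of $\overline{Y_2}$ pull back to $l_1$ and $l_1+l_2-e_1-e_2$. Therefore
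\begin{equation*}
\gamma(Y_2) = \partial(2l_1 + l_2 - e_1 - e_2) = 0 \neq \gamma(Y_1).
\end{equation*}
\end{example}

\noindent The next lemma says that the pencils on one fixed sextic surface already have Jacobians filling out a dense subset of $U$.

\begin{lem}
\label{lem:dominant}
Let $V$ be a del Pezzo surface of degree $6$ over $M$. There are a dense open subset $P$ of the affine space $H^0(V,-K_V)^2$ and a dominant morphism
\begin{equation*}
\Phi: P \times \Gm \to U_M
\end{equation*}
with the following property. For every point $(s,\lambda)$ with values in an extension of $M$, the pencil defined by $s$ makes $V$ a $6$-model of $X_{\Phi(s,\lambda)}$, and its base points avoid the exceptional curves of $\overline{V}$.
\end{lem}

\begin{proof}
The class $-K_V$ is very ample, so a general pair $s$ defines a Lefschetz pencil. Its base scheme is reduced and avoids the six exceptional curves. Every geometric member is connected, and is either smooth or has a single node. If a member were a sum $D_1+D_2$ of nonzero effective divisors, adjunction would give
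\begin{equation*}
D_1 \cdot D_2 = D_1 \cdot (-K_V - D_1) = 2 - 2p_a(D_1).
\end{equation*}
This number is even, whereas a single node would make it $1$. Hence all members are integral.

The Jacobian fibration is geometrically isomorphic to the blow-up of the base scheme. It therefore comes from a del Pezzo surface of degree one. Apply this to the generic pair $s$, choose an equation $X_{A(s),B(s)}$ for the resulting surface, and spread out over a dense open set $P$. We define
\begin{equation*}
\Phi(s,\lambda) = (\lambda^4A(s),\lambda^6B(s)).
\end{equation*}
Changing $\lambda$ does not change the elliptic fibration up to isomorphism.

It remains to bound the geometric fibers of $\Phi$. By Lemma \ref{lem:models}, a given surface $X_{A,B}$ has finitely many $6$-models over $\overline{M}$. So the pairs $s$ occurring in one fiber lie in finitely many orbits of $\Aut(\overline{V}) \times \Gm$, where $\Gm$ rescales $s$. This group has dimension $3$, and each $s$ allows finitely many $\lambda$. Since $h^0(V,-K_V) = 7$, the source of $\Phi$ has dimension $15$. The image therefore has dimension at least $12 = \dim U$.
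\end{proof}

\begin{prop}
\label{prop:linked}
Let $d \in \{8,9\}$.
\begin{itemize}
\item[(i)] The generic surface over any field $k$ is $d$-linked over some extension of $k(U)$.
\item[(ii)] Let $M$ be a $p$-adic field, or let $M = \mathbb{R}$ and $d = 8$. There is a nonempty subset of $U(M)$, open in the analytic topology, on which $X_{A,B}$ is $d$-linked over $M$.
\end{itemize}
\end{prop}

\begin{proof}
In case (i), let $M = \bar{k}(t_1,t_2)$. The symbol algebras $(t_1,t_2)$ of degrees $2$ and $3$ over this field are division algebras. So in both cases Example \ref{ex:nine} or Example \ref{ex:eight} gives a sextic surface $V$ over $M$ with contractions to surfaces $Y_1$ and $Y_2$ of degree $d$. Take $P$ and $\Phi$ as in Lemma \ref{lem:dominant}.

A pencil $s \in P$ pushes forward to an anticanonical pencil on each $Y_i$. Its base scheme is reduced, because the base points on $V$ avoid the contracted curves. Thus $Y_1$ and $Y_2$ are $d$-models of $X_{\Phi(s,\lambda)}$ with the same twist.

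\medskip

\noindent (i) Let $M'$ be the function field of $P \times \Gm$. Since $\Phi$ is dominant, it gives an embedding $k(U) \to M'$. The field $M'$ is purely transcendental over $M$, so $\gamma(Y_1)$ and $\gamma(Y_2)$ remain distinct over $M'$. Hence the generic surface is $d$-linked over $M'$.

\medskip

\noindent (ii) The dominant morphism $\Phi$ is smooth on a dense open subset, and this subset has an $M$-point. By the implicit function theorem, $\Phi(P(M) \times M^*)$ contains a nonempty open subset of $U(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In each case we produce surfaces that are maximal, $8$-linked over some extension, and $9$-linked over some extension. For such a surface, Theorem \ref{thm:criterion} shows that every trivializing extension has degree divisible by $360$. Lemma \ref{lem:param} then gives the result.

\medskip

\noindent (i) The generic surface is maximal, and Proposition \ref{prop:linked}(i) applies.

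\medskip

\noindent (ii) Choose distinct finite places $v$ and $v'$ of $k$. Proposition \ref{prop:linked}(ii) gives an open set $\Omega_8 \subseteq U(k_v)$ of $8$-linked surfaces and an open set $\Omega_9 \subseteq U(k_{v'})$ of $9$-linked surfaces. Since the generic surface is maximal, the pairs in $U(k)$ with $X_{A,B}$ not maximal form a thin set. The complement of a thin set in $k^{12}$ is dense in $k_v^{12} \times k_{v'}^{12}$, by Hilbert irreducibility with weak approximation \cite{Ek90}. Proper closed subsets are also thin. So the maximal surfaces that lie in both $\Omega_8$ and $\Omega_9$ are Zariski dense in $U$.

\medskip

\noindent (iii) Fix a prime $p$, and choose open sets $\Omega_8 \subseteq U(\mathbb{R})$ and $\Omega_9 \subseteq U(\QQ_p)$ as above. We may enlarge both so that they are stable under $(A,B) \mapsto (\lambda^4A,\lambda^6B)$. Then $\Omega_9$ contains a congruence class in $\ZZ_p^{12}$. Likewise, $\Omega_8$ contains an open box inside $[-1,1]^{12}$ together with all of its weighted dilates. Counting lattice points in these dilates shows that the integral pairs in $\Omega_8 \cap \Omega_9$ have positive lower density.

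For a thin set there is a constant $c<1$ such that, for infinitely many primes $\ell$, its integral points occupy at most $c\,\ell^{12}$ classes modulo $\ell$ (Theorem 3.6.2 of \cite{Se08}). By the Chinese remainder theorem, a thin set has density zero. Removing the surfaces that are not maximal therefore leaves a set of positive lower density.
\end{proof}

\section{Sharpness}

Finally, we construct trivializing extensions. The construction uses a curve count of L.~G\"ottsche and R.~Pandharipande. In the notation of \cite{GP98}, it is the equality $N_6(2^8) = 90$ together with their theorem on enumerative significance.

\begin{thm}
\label{thm:gp}
Let $S$ be the blow-up of $\PP^2_{\mathbb{C}}$ in eight general points, and let $s \in S$ be a general point. There are exactly $90$ one-pointed stable maps of genus zero and class $-2K_S$ that send the marked point to $s$. Each of them is an immersion of $\PP^1$.
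\end{thm}

\begin{prop}
\label{prop:upper}
Let $X$ be a del Pezzo surface of degree one over $k$. There are finite extensions $L_i/k(X)$ and positive integers $m_i$ such that $\eta = O$ in each $\CH_0(X_{L_i})$ and
\begin{equation*}
\sum_i m_i\,[L_i:k(X)] = 360.
\end{equation*}
\end{prop}

\begin{proof}
First suppose $X$ is a generic surface, and continue to write $k$ for its ground field. Multiplication by $2$ on $E$ gives an extension $L'/k(X)$ of degree $4$ and a point $\eta' \in X(L')$ with $[2]\eta' = \eta$. The point $\eta'$ again lies over the generic point of $X$. The group law on the anticanonical curve through $\eta$ gives
\begin{equation}
\label{eq:double}
\eta - O = 2(\eta' - O) \quad \text{in } \CH_0(X_{L'}).
\end{equation}

By the Lefschetz principle, Theorem \ref{thm:gp} applies to $(X,\eta')$ over $\overline{L'}$. The $90$ pointed maps have no automorphisms. Hence they are defined over extensions $L_i/L'$, one for each Galois orbit, whose degrees add up to $90$. Over $L_i$ the source has a rational marked point, so we obtain a morphism $\nu: \PP^1 \to X_{L_i}$ of class $-2K_X$ with $\nu(0) = \eta'$.

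The bundle $\nu^*(-K_X)$ has degree $2$. By the projection formula,
\begin{equation*}
2\eta' = (-K_X) \cdot \nu_*[\PP^1] = (-K_X)\cdot(-2K_X) = 2O \quad \text{in } \CH_0(X_{L_i}).
\end{equation*}
The last equality holds because two anticanonical curves meet exactly in $O$. Now \eqref{eq:double} gives $\eta = O$ over $L_i$, and $\sum [L_i:k(X)] = 4 \cdot 90 = 360$.

For an arbitrary $X = X_{A,B}$ over $k$, start from the generic surface over $k$ and specialize the twelve coefficients one at a time. Each step is a smooth projective family $\mathcal{X}$ over a discrete valuation ring. It suffices to pass the conclusion from its generic fiber to its special fiber $X_0$.

Let $R$ be the local ring of $\mathcal{X}$ at the generic point of $X_0$. It is a discrete valuation ring, and $\eta$ extends to an $R$-point of $\mathcal{X}$ that reduces to the generic point of $X_0$. Let $L$ be a finite extension of the fraction field of $R$ over which $\eta = O$. Consider the valuation rings of $L$ above $R$. By specialization of Chow groups (Section 20.3 of \cite{Fu98}), the generic point of $X_0$ is equivalent to $O$ over the residue field of each. The residue degrees, weighted by the ramification indices, add up to the degree of $L$. So the conclusion holds for $X_0$.
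\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Part (i) follows from Proposition \ref{prop:upper}. For the surfaces of Theorem \ref{thm:main}, we showed in the proof of that theorem that every trivializing extension has degree divisible by $360$. The sum in Proposition \ref{prop:upper} then has a single term, and its field has degree $360$.
\end{proof}

\begin{remark}
\label{rem:sixty}
For comparison, we explain why the torsion order of $X$ divides $60$. We must show that $60$ kills the group $A_0(X_M)$ of zero-cycle classes of degree zero, for every extension $M/k$. Since $X$ has a rational point, a theorem of J.-L.~Colliot-Th\'el\`ene \cite{CT83} says that $A_0(X_M)$ injects into $H^1(M,T)$, where $T$ is the torus with character group $\Pic \overline{X} = \ZZ K_X \oplus K_X^{\perp}$. The $240$ roots $r$ of $K_X^{\perp}$ satisfy
\begin{equation*}
\sum_r (x \cdot r)\,r = -60x \quad \text{for all } x \in K_X^{\perp}.
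\end{equation*}
So multiplication by $60$ on $\Pic \overline{X}$ factors through a permutation module. By Hilbert's Theorem 90, it kills $H^1(M,T)$.
\end{remark}

\end{document}
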